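\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Transcendence of rapidly converging series]{Transcendence of rapidly converging series: \\ Below the exponent three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\sum_{n=1}^\infty 1/a_n$ is transcendental whenever a non-decreasing sequence of positive integers satisfies $a_n\ge n^{1+\tau}$ for some $\tau>0$ and $\limsup_{n\to\infty}a_n^{1/c^n}=\infty$ for some $c>8/3$. Earlier criteria need $c>3$, which is what Roth's theorem gives. In particular, $\{2^{3^n}\}_{n=1}^\infty$ is a transcendental sequence in the sense of Han\v{c}l; this is the borderline case left open by his theorem of 1996. We also treat infinite products, where square roots of rational numbers are the only possible exceptions. For regularly growing sequences we reach all but finitely many exponents $c\ge 2.3$.
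\end{abstract}

\maketitle

\section{Declaration of AI usage}
The theorems, proofs and text of this paper were produced by an AI language model. They have not been refereed or formally verified. No step depends on machine computation. Results and ideas of other authors are credited where they are used.

\section{Introduction}
Han\v{c}l~\cite{H96} calls a sequence $\{a_n\}_{n=1}^\infty$ \emph{transcendental} if the number
\[ \sum_{n=1}^\infty \frac{1}{t_na_n} \]
is transcendental for every choice of positive integers $t_n$. He proved that positive integers $a_n\ge 2^{c^n}$ form such a sequence when $c>3$. His theorem leaves the following question open.

\begin{question}\label{que:main}
Is $\{2^{3^n}\}_{n=1}^\infty$ a transcendental sequence? More generally, does double-exponential growth with some exponent $c<3$ force transcendence?
\end{question}

We answer both parts affirmatively.

The corresponding problem for irrationality was solved by Erd\H{o}s~\cite{E75}. He showed that $\sum_n1/a_n$ is irrational if the integers $a_n$ increase, $a_n\ge n^{1+\tau}$ for some $\tau>0$, and
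\begin{equation}\label{eq:growth}
\limsup_{n\to\infty}a_n^{1/c^n}=\infty
\end{equation}
holds with $c=2$. Barreto, Kang, Kim, Kova\v{c} and Zhang~\cite{BKKKZ} extended this to denominators that are products of consecutive terms. The exponent $2$ cannot be lowered, since the reciprocals of Sylvester's sequence $2,3,7,43,\ldots$ add up to $1$.

Transcendence criteria for general integer denominators were given by Han\v{c}l~\cite{H96,H01}, Nyblom~\cite{Ny}, and Han\v{c}l and Rucki~\cite{HR}; see also the recent account in~\cite{GKH}. They rest on Roth's theorem and need growth with an exponent $c>3$. The Subspace Theorem has given more when the denominators have a special form, such as powers of a fixed number~\cite{CZa} or Fibonacci numbers~\cite{Ng}. Kumar and Mance~\cite{KM} used it to show that at least one of several series is transcendental. Laursen~\cite{L24,L25} applied it to series and products with algebraic terms, but for rational terms his criteria again require $c>3$. We know of no earlier criterion for a single series that reaches $c=3$ from growth alone.

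\begin{theorem}\label{thm:main}
Let $\{a_n\}_{n=1}^\infty$ be a non-decreasing sequence of positive integers. Suppose that $a_n\ge n^{1+\tau}$ for some $\tau>0$ and all large $n$, and that \eqref{eq:growth} holds for some $c>8/3$. Then $\{a_n\}_{n=1}^\infty$ is a transcendental sequence. In particular, $\sum_{n=1}^\infty1/a_n$ is transcendental.
\end{theorem}

The sequence $a_n=2^{3^n}$ satisfies \eqref{eq:growth} for every $c<3$, so Theorem~\ref{thm:main} settles Question~\ref{que:main}.

Here is an informal explanation of the numbers $3$ and $8/3$. Suppose that $\log a_n\approx c^n$ and that the sum $\alpha$ is algebraic. The $N$-th partial sum has denominator about $\exp(c^{N+1}/(c-1))$ and error $r\approx\exp(-c^{N+1})$. It therefore approximates $\alpha$ with exponent $c-1$, and Roth's theorem applies only if $c>3$. This argument forgets that the last step was a unit fraction. We keep that term apart, write the partial sum as $p/q+1/a$, and apply the Subspace Theorem to the monomials in $p/q$ and $a$ of degrees at most $5L$ and $3L$, respectively. Unless the points $(p/q,a)$ lie on a curve, the outcome is
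\[ r^{-6}\le (q^{25}a)^{1+o(1)}. \]
For steady growth this reads $6c\le 25/(c-1)+1$, that is, $c\le 8/3$. A proof must also handle irregular growth and the exceptional curves. Example~\ref{ex:escott} shows that the second difficulty is real.

Theorem~\ref{thm:main} follows from a statement that also allows numerators and products.

\begin{theorem}\label{thm:gen}
Let $\{a_n\}_{n=1}^\infty$ and $c>8/3$ be as in Theorem~\ref{thm:main}, and let $b_n$ be positive integers with $\log b_n=o(\log a_n)$.
\begin{enumerate}
\item\label{it:sum} The sum $\sum_{n=1}^\infty b_n/a_n$ is transcendental.
\item\label{it:prod} The product $\prod_{n=1}^\infty(1+b_n/a_n)$ is either transcendental or an irrational square root of a rational number.
\item\label{it:unit} If $c>\sqrt[3]{19}=2.668\ldots$, then $\prod_{n=1}^\infty(1+1/a_n)$ is transcendental.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sort}
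\begin{enumerate}
\item To deduce Theorem~\ref{thm:main}, arrange the numbers $t_na_n$ in non-decreasing order. At most $n-1$ of them are smaller than $a_n$, so the $n$-th one is at least $a_n$, and Part~\eqref{it:sum} applies. In the same way, Part~\eqref{it:unit} shows that $\prod_n\bigl(1+1/(t_n2^{3^n})\bigr)$ is always transcendental.
\item The number $\sum_n1/\lfloor A^{3^n}\rfloor$ is transcendental for every real $A>1$. This includes the sum of the reciprocals of Mills's primes.
\item The denominators in the greedy Egyptian fraction expansion of an algebraic irrational number in $(0,1)$ satisfy $\log a_n=O((8/3+\varepsilon)^n)$ for every $\varepsilon>0$.
\end{enumerate}
\end{remark}

\begin{example}\label{ex:escott}
The exception in Part~\eqref{it:prod} does occur. Let $a_1=5$ and $a_{n+1}=a_n^3+3a_n^2-3$, so that \eqref{eq:growth} holds for every $c<3$. A classical identity of Escott~\cite{Es} gives
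\[ \prod_{n=1}^\infty\Bigl(1+\frac2{a_n}\Bigr)=\Bigl(1+\frac25\Bigr)\Bigl(1+\frac2{197}\Bigr)\Bigl(1+\frac2{7761797}\Bigr)\cdots=\sqrt2. \]
Thus $3$ is the true transcendence threshold for products with numerators $2$, although it is not the threshold for series or for products with numerators $1$.
\end{example}

When the growth is regular, we can keep many terms apart and get closer to Erd\H{o}s's exponent.

\begin{theorem}\label{thm:regular}
There is a finite set $E\subset[2.3,8/3]$ of algebraic numbers with the following property. If integers $a_n\ge2$ satisfy
\[ \lim_{n\to\infty}\frac{\log a_{n+1}}{\log a_n}=c\in[2.3,\infty)\setminus E, \]
then $\sum_{n=1}^\infty1/a_n$ is transcendental.
\end{theorem}

\section{Proof of Theorem~\ref{thm:gen}}
We use three classical results. Let $\beta$ be a real algebraic number of degree $D$. For all fractions $p/q\ne\beta$ with $q\ge1$, reduced or not, Liouville's inequality gives $|\beta-p/q|\gg_\beta q^{-D}$, and Roth's theorem~\cite{Ro} gives $|\beta-p/q|\gg_{\beta,\varepsilon}q^{-2-\varepsilon}$ for every $\varepsilon>0$. Schmidt's Subspace Theorem~\cite[Chapter~VI]{Sc} states the following. If $\mathcal L_1,\ldots,\mathcal L_m$ are linearly independent linear forms in $m$ variables with complex algebraic coefficients and $\delta>0$, then the non-zero solutions $\mathbf z\in\Z^m$ of
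\[ |\mathcal L_1(\mathbf z)\cdots\mathcal L_m(\mathbf z)|\le\|\mathbf z\|^{-\delta} \]
lie in finitely many proper subspaces of $\Q^m$.

We apply it to spaces of polynomials with a basis adapted to the approximation. This is a standard device; see~\cite{FW,CZb,RV}.

\begin{lemma}\label{lem:subspace}
Let $\mathcal M$ be a finite set of monomials containing $1$, and let $\mathcal B$ be a basis of its $\overline\Q$-span. Consider an infinite sequence of triples $(\xi,\Lambda,w)$, where $\xi$ is a rational point, $\Lambda$ is a positive integer, and $w\to\infty$. Suppose that the numbers $\Lambda M(\xi)$, $M\in\mathcal M$, are integers of size at most $e^{O(w)}$, and that
\[ |\Lambda B(\xi)|\le e^{(\theta_B+o(1))w}\qquad(B\in\mathcal B) \]
for real constants $\theta_B$ whose mean is negative. Then some non-zero polynomial in the $\Q$-span of $\mathcal M$ vanishes at $\xi$ for infinitely many terms of the sequence.
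\end{lemma}

\begin{proof}
The numbers $\Lambda B(\xi)$ are the values of fixed independent linear forms at the non-zero integer vector $\mathbf z=(\Lambda M(\xi))_{M\in\mathcal M}$. Since $\log\|\mathbf z\|=O(w)$, their product is eventually at most $\|\mathbf z\|^{-\delta}$ in absolute value, for some $\delta>0$. Hence infinitely many of the vectors $\mathbf z$ lie on one rational hyperplane.
\end{proof}

We now take the hypotheses of Theorem~\ref{thm:gen} and treat series and products together. Put $g(X)=1$ and $s_0=0$ for the series, and $g(X)=X$ and $s_0=1$ for the product. With $x_n=b_n/a_n$, the partial sums or products satisfy
\[ s_n=s_{n-1}+g(s_{n-1})x_n. \]
Choose $\sigma>0$ with $(1+\tau)(1-2\sigma)>1$. For large $n$ we have $b_n\le a_n^\sigma$, and so
\begin{equation}\label{eq:crude}
\sum_{m>n}x_m\le a_{n+1}^{-\sigma}\sum_{m>n}m^{-(1+\tau)(1-2\sigma)}\ll a_{n+1}^{-\sigma}.
\end{equation}
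Thus $s_n$ increases to a finite limit $\alpha>0$, and
\[ r_n:=\alpha-s_n\asymp\sum_{m>n}x_m. \]
Write $Q_n=a_1\cdots a_n$ and $H_n=\log Q_n$, and note that $Q_ns_n\in\Z$. For the rest of this section we assume that $\alpha$ is algebraic of degree $D$. We fix $\gamma$ with $8/3<\gamma<c$.

The next lemma finds indices at which the growth peaks and the tail is about as small as its first term. Selecting peaks goes back to Erd\H{o}s~\cite{E75}. As in~\cite[Section~3]{BKKKZ}, we pass from a high peak to an earlier one and split the tail at the high peak.

\begin{lemma}\label{lem:peak}
There is an infinite set $\mathcal N$ of indices such that
\begin{equation}\label{eq:peak}
H_{N+1}\ge\gamma^jH_{N+1-j}\qquad(N\in\mathcal N,\ 1\le j\le N)
\end{equation}
and $r_N=a_{N+1}^{-1+o(1)}$ as $N\to\infty$ in $\mathcal N$.
\end{lemma}

\begin{proof}
Liouville's inequality and \eqref{eq:crude} give $Q_n^{-D}\ll r_n\ll a_{n+1}^{-\sigma}$. Hence there is a constant $A$ with $H_{n+1}\le AH_n$ for all large $n$.

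By \eqref{eq:growth}, infinitely many $R$ satisfy $\log a_R\ge c^R$. For a large such $R$, let $N+1$ be the least $n\ge1$ with $H_n\ge R\gamma^n$. Then $N+1\le R$, and $N\to\infty$ as $R\to\infty$. Minimality gives \eqref{eq:peak}. For $w=\log a_{N+1}=H_{N+1}-H_N$ we obtain
\[ (1-\gamma^{-1})R\le w\le AH_N\le AR\gamma^R=o(c^R). \]
For $n>N$ we have $x_n\le e^{-(1+o(1))w}$ uniformly in $n$. Applying \eqref{eq:crude} to the terms with $n\ge R$, we get
\[ e^{-w}\ll r_N\ll\sum_{N<n<R}x_n+a_R^{-\sigma}\le Re^{-(1+o(1))w}+e^{-\sigma c^R}=e^{-(1+o(1))w}.\qedhere \]
\end{proof}

For $N\in\mathcal N$ we abbreviate
\[ s=s_{N-1},\quad q=Q_{N-1},\quad a=a_N,\quad b=b_N,\quad x=b/a,\quad w=\log a_{N+1}. \]
By \eqref{eq:peak} we have $H_N\le w/(\gamma-1)$. After thinning out $\mathcal N$, we may therefore assume that the limits
\[ U=\lim\frac{\log q}{w},\qquad V=\lim\frac{\log a}{w} \]
exist and are finite. Put $T=1+U+V$. Then \eqref{eq:peak} gives
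\begin{equation}\label{eq:T}
T\ge\gamma(U+V),\qquad T\ge\gamma^2U.
\end{equation}
The first inequality yields $U+V<3/5$, so $T<8/5$, and the second then yields $U<9/40$. Moreover,
\[ 7(U+V)+24U\le\Bigl(\frac7\gamma+\frac{24}{\gamma^2}\Bigr)T<6T, \]
because $6\gamma^2-7\gamma-24=(3\gamma-8)(2\gamma+3)>0$. In summary,
\begin{equation}\label{eq:upper}
U+V<\frac35,\qquad U<\frac9{40},\qquad 25U+V<6.
\end{equation}
We have $b=e^{o(w)}$, $r_{N-1}=g(s)x+r_N$ and $V<1$. Hence
\begin{equation}\label{eq:sizes}
r_{N-1}\asymp x=e^{-(V+o(1))w},\qquad r_N=e^{-(1+o(1))w}.
\end{equation}
Finally, Roth's theorem applied to $s_N$ gives $1\le2(U+V)$. Together with \eqref{eq:upper}, this shows that
\begin{equation}\label{eq:lower}
U+V\ge\frac12,\qquad V>\frac{11}{40}.
\end{equation}

\begin{proposition}\label{prop:key}
We necessarily have $g(X)=X$, $D=2$, and $\alpha^2\in\Q$.
\end{proposition}

\begin{proof}
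We distinguish three cases according to the degree.

\medskip
\noindent\textbf{Case (A).} $D=1$. Then $r_N\gg Q_N^{-1}$, so $U+V\ge1$. This contradicts \eqref{eq:upper}.

\medskip
\noindent\textbf{Case (B).} $D=2$. Let $\alpha'$ be the conjugate of $\alpha$, and let $\Phi\in\Z[X]$ be a quadratic polynomial with roots $\alpha$ and $\alpha'$. Consider the rational number
\[ G=\frac{g(s)}{\alpha-s}+\frac{g(s)}{\alpha'-s}-\frac ab=-\frac{g(s)\Phi'(s)}{\Phi(s)}-\frac ab. \]
Since $\deg(g\Phi')\le2$, it can be written as a fraction whose denominator is the positive integer
\[ bq^2|\Phi(s)|\asymp bq^2r_{N-1}=e^{(2U-V+o(1))w}. \]
Put $\beta=g(\alpha)/(\alpha'-\alpha)\in\Q(\alpha)$. From $r_{N-1}=g(s)x+r_N$ and \eqref{eq:sizes} we get
\[ |G-\beta|=\Bigl|-\frac{r_N}{xr_{N-1}}+O(r_{N-1})\Bigr|\le e^{-(\min\{1-2V,\,V\}+o(1))w}. \]

Suppose that $\beta$ is irrational. Liouville's inequality then gives
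\[ \min\{1-2V,\,V\}\le2(2U-V), \]
so $U\ge1/4$ or $V\le4U/3$. The first option contradicts \eqref{eq:upper}. In the second, \eqref{eq:lower} yields $T\le3(U+V)\le7U$. This contradicts \eqref{eq:T}, since $T>0$ and $\gamma^2>7$.

Hence $\beta\in\Q$. This is impossible for $g(X)=1$, because $\alpha'-\alpha$ is irrational. For $g(X)=X$ it means that $\alpha'/\alpha$ is rational. This quotient then equals its conjugate $\alpha/\alpha'$, so $\alpha'=-\alpha$ and $\alpha^2\in\Q$.

\medskip
\noindent\textbf{Case (C).} $D\ge3$. We reach a contradiction in two steps.

\medskip
\noindent\emph{The points $(s,x)$ lie on a curve.}
Let $L$ be a large integer. We apply Lemma~\ref{lem:subspace} with
\[ \mathcal M=\{X^mY^f:\ 0\le m\le5L,\ 0\le f\le3L\},\qquad \xi=(s,a/b),\qquad\Lambda=q^{5L}b^{3L}. \]
For $m,f$ in this range, put $j=\min\{m,f\}$ and
\[ B_{m,f}=\bigl(Y(\alpha-X)-g(X)\bigr)^j\,Y^{f-j}(\alpha-X)^{m-j}. \]
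This polynomial equals $(-1)^mX^mY^f$ plus a linear combination of proper divisors of $X^mY^f$. Hence the $B_{m,f}$ form a basis of the span of $\mathcal M$. Their values are
\[ B_{m,f}(\xi)=x^{-f}\,r_N^{\,j}\,r_{N-1}^{\,m-j}, \]
so by \eqref{eq:sizes} we may take
\[ \theta_{m,f}=5LU+(f-m+j)V-j. \]
The means of $m$ and $f$ are $5L/2$ and $3L/2$. The mean of $j$ is
\[ \int_0^{3L}\Bigl(1-\frac t{5L}\Bigr)\Bigl(1-\frac t{3L}\Bigr)\,dt+O(1)=\frac{6L}5+O(1). \]
The mean of $\theta_{m,f}$ is therefore
\[ \frac L5\,(25U+V-6)+O(1), \]
which is negative for large $L$ by \eqref{eq:upper}.

Lemma~\ref{lem:subspace} now gives a polynomial relation between $s$ and $1/x$ for infinitely many $N$. We clear denominators, choose an irreducible factor, and thin out $\mathcal N$. This produces an irreducible $P\in\Q[X,Z]$ with
\[ P(s,x)=0\qquad(N\in\mathcal N). \]

\medskip
\noindent\emph{No such curve exists.}
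This step follows Corvaja and Zannier's proof of Siegel's theorem~\cite{CZb}. Since $x\ne0$, the polynomial $P$ is not a multiple of $Z$, so $P(X,0)$ is not identically zero. Since $(s,x)\to(\alpha,0)$, it has $\alpha$ as a root, of multiplicity $\mu\ge1$, say. Each conjugate of $\alpha$ is a root of the same multiplicity. Hence
\[ \nu:=\deg_XP\ge D\mu. \]
By Puiseux's theorem, for small $Z>0$ the $\mu$ roots of $P(\,\cdot\,,Z)$ near $\alpha$ are given by finitely many expansions $\varphi(Z^{1/\ell})$. Here $1\le\ell\le\mu$, and $\varphi$ is a convergent power series with algebraic coefficients. Thinning out $\mathcal N$ again, we may assume that $s=\varphi(x^{1/\ell})$ for one fixed pair $(\varphi,\ell)$.

Let $L$ be a new large integer. We apply Lemma~\ref{lem:subspace} with
\[ \mathcal M=\{X^mZ^f:\ 0\le m<\nu,\ 0\le f<L\},\qquad\xi=(s,x),\qquad\Lambda=q^{\nu-1}a^{L-1}. \]
The condition $B(\varphi(t),t^\ell)=O(t^i)$ as $t\to0$ imposes at most $i$ linear equations over $\overline\Q$ on a polynomial $B$. So the span of $\mathcal M$ has a basis $B_0,\ldots,B_{\nu L-1}$ in which $B_i$ satisfies this condition. Then $B_i(s,x)\ll x^{i/\ell}$, and we may take
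\[ \theta_i=\nu U+LV-\frac{iV}\ell. \]
As $\nu\ge3\ell$, the mean of the $\theta_i$ is at most
\[ \nu U+LV-\frac{3L-1}2\,V. \]
This is negative for large $L$, because $V>0$.

We obtain a non-zero $P_1\in\Q[X,Z]$ with $\deg_XP_1<\nu$ that vanishes at $(s,x)$ for infinitely many $N$. The irreducible polynomial $P$ does not divide $P_1$, so the two have only finitely many common zeros. This is a contradiction, since $x>0$ and $x\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Parts \eqref{it:sum} and \eqref{it:prod} follow from Proposition~\ref{prop:key}. For Part~\eqref{it:unit} we take $b_n=1$ and choose $\gamma<c$ with $\gamma^3>19$, which implies $\gamma>8/3$. By the proposition, it remains to exclude $D=2$ with $\alpha^2\in\Q$. In that case put
\[ k_n=\frac{\alpha^2+3s_n^2}{\alpha^2-s_n^2}. \]
This rational number satisfies $k_n\asymp1/r_n$, and its denominator is $O(Q_n^2r_n)$. Also,
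\[ \frac\alpha{s_n}=\sqrt{\frac{k_n+3}{k_n-1}}=1+\frac2{k_n}+O(k_n^{-3}), \]
and therefore
\begin{equation}\label{eq:step}
\frac{r_n}{s_{n-1}}=\frac2{k_{n-1}}-\frac1{a_n}+O(r_{n-1}^3).
\end{equation}

Call an index $n$ \emph{exact} if $k_{n-1}=2a_n$. For exact $n$, the identity
\[ \frac{k+3}{k-1}\Bigl(1+\frac2k\Bigr)^{-2}=\frac{k^3+3k^2}{k^3+3k^2-4} \]
shows that $k_n=k_{n-1}^3+3k_{n-1}^2-3$. This is an odd integer, so $n+1$ is not exact. It also follows that $r_n\asymp r_{n-1}^3$. If $n$ is not exact, then $|2a_n-k_{n-1}|\gg1/(Q_{n-1}^2r_{n-1})$, and \eqref{eq:step} gives
\begin{equation}\label{eq:inexact}
\frac1{Q_{n-1}^2a_n}\ll r_n+r_{n-1}^3.
\end{equation}

If infinitely many $N\in\mathcal N$ were not exact, then \eqref{eq:inexact} would give $\min\{1,3V\}\le2U+V$. But \eqref{eq:upper} and \eqref{eq:lower} show that $2U+V<1$ and $U<V$. Hence every large $N\in\mathcal N$ is exact. Consequently $3V=1$, and $N-1$ is not exact.

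We may assume that $H_{N-2}/w\to U_0$ and $(\log a_{N-1})/w\to V_0$, so that $U=U_0+V_0$. Since $r_{N-1}\asymp1/a_N\le1/a_{N-1}$, we have $r_{N-2}\asymp1/a_{N-1}$. Liouville's inequality for $s_{N-2}$ and $s_{N-1}$, and \eqref{eq:inexact} for $n=N-1$, give
\[ V_0\le2U_0,\qquad V\le2(U_0+V_0),\qquad\min\{V,3V_0\}\le2U_0+V_0. \]
By the last inequality, either $V\le2U_0+V_0$ or $V_0\le U_0$. In both cases the first two inequalities yield $V\le4U_0$. Therefore
\[ T=U_0+V_0+4V\le19U_0. \]
This contradicts \eqref{eq:peak}, which gives $T\ge\gamma^3U_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}
For $c>8/3$ we can apply Theorem~\ref{thm:main} to a tail of the sequence. So let $\rho\le c\le8/3$, where $\rho=2.3$. We will use a longer version of the basis from Case~(C). The exceptional subspace will be ruled out by showing that the basis elements have different orders of magnitude.

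Set $K=1000$. For a large integer $L$, let $\mathcal F$ be the set of integer vectors $\mathbf f=(f_0,\ldots,f_K)$ with $0\le f_l\le d_l:=\lfloor L\rho^{-l}\rfloor$. For $\mathbf f\in\mathcal F$ put
\[ m_l=\min\{f_0,\ldots,f_l\}\quad(0\le l\le K),\qquad m_{K+1}=0, \]
and define
\begin{align*}
\lambda_{\mathbf f}(z)&=\sum_{l=1}^Kf_lz^{l-1}-\sum_{l=0}^K(m_l-m_{l+1})z^l\\
&=-f_0+\sum_{l=1}^Kz^{l-1}\bigl(f_l-(z-1)m_l\bigr).
\end{align*}

\begin{lemma}\label{lem:mean}
The polynomials $\lambda_{\mathbf f}$, $\mathbf f\in\mathcal F$, are pairwise distinct. If $L$ is large enough, then the mean of $L/(c-1)+\lambda_{\mathbf f}(c)$ over $\mathcal F$ is negative for every $c\in[\rho,8/3]$.
\end{lemma}

\begin{proof}
The coefficient of $z^K$ determines $m_K$. Suppose that $m_l$ is known for some $l\ge1$. The coefficient of $z^{l-1}$ is $f_l-m_{l-1}+m_l$, so it determines $f_l-m_{l-1}$. As $\min\{f_l,m_{l-1}\}=m_l$, we recover both $f_l$ and $m_{l-1}$. Descending to $m_0=f_0$ proves the first claim.

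As $L\to\infty$, the mean of $f_l/L$ tends to $\rho^{-l}/2$, and the mean of $m_l/L$ tends to
\[ \rho^{-l}\int_0^1\prod_{i=0}^l(1-t\rho^{-i})\,dt\ \ge\ \rho^{-l}I,\qquad I:=\int_0^1\prod_{i=0}^\infty(1-t\rho^{-i})\,dt. \]
Euler's expansion of the infinite product gives, with $\kappa=1/\rho=10/23$,
\[ I=\sum_{j=0}^\infty\frac{(-1)^j\kappa^{j(j-1)/2}}{(j+1)(1-\kappa)(1-\kappa^2)\cdots(1-\kappa^j)}. \]
The terms alternate in sign and decrease in absolute value. Keeping six of them and rounding each one downwards, we find
\[ I>1-0.884616+0.316179-0.048842+0.003330-0.000101>0.3859. \]
Hence $(c-1)I-1/2>10^{-3}$ for $c\ge\rho$. Uniformly for $c\in[\rho,8/3]$, the mean in question divided by $L$ is at most
\[ \frac1{c-1}-\frac12-\sum_{l=1}^K\frac{c^{l-1}}{\rho^l}\Bigl((c-1)I-\frac12\Bigr)+o(1)\le0.27-\frac{10^{-3}K}{2.3}+o(1). \]
The right-hand side is negative for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
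Fix $L$ as in Lemma~\ref{lem:mean}. Let $E$ be the set of points of $[\rho,8/3]$ at which two of the polynomials $\lambda_{\mathbf f}$ take the same value. It is a finite set of algebraic numbers and does not depend on the sequence.

Suppose that $c\in[\rho,8/3]\setminus E$ and that $\alpha=\sum_n1/a_n$ is algebraic. Let $s_n$, $r_n$ and $Q_n$ be as in the previous section, and put $w=\log a_{n+1}$. The hypothesis and the Stolz--Ces\`aro theorem give, for each fixed $l\ge0$,
\[ \frac{\log a_{n+l+1}}w\to c^l,\qquad r_{n+l}\sim\frac1{a_{n+l+1}},\qquad\frac{\log Q_n}w\to\frac1{c-1}. \]
Take
\[ \mathcal M=\{Y_0^{f_0}\cdots Y_K^{f_K}:\ \mathbf f\in\mathcal F\},\qquad\xi=(s_n,a_{n+1},\ldots,a_{n+K}),\qquad\Lambda=Q_n^L, \]
and define
\[ B_{\mathbf f}=\prod_{l=1}^KY_l^{f_l}\,\prod_{l=0}^K\Bigl(\alpha-Y_0-\sum_{i=1}^l\frac1{Y_i}\Bigr)^{m_l-m_{l+1}}. \]
The second product has degree $m_0=f_0$ in $Y_0$ and degree $m_i\le f_i$ in $1/Y_i$. So $B_{\mathbf f}$ is a polynomial, equal to $(-1)^{f_0}Y_0^{f_0}\cdots Y_K^{f_K}$ plus a linear combination of proper divisors of this monomial. The $B_{\mathbf f}$ therefore form a basis of the span of $\mathcal M$. The $l$-th bracket takes the value $r_{n+l}$ at $\xi$, whence
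\begin{equation}\label{eq:exactsize}
B_{\mathbf f}(\xi)=e^{(\lambda_{\mathbf f}(c)+o(1))w}.
\end{equation}

By Lemmas~\ref{lem:subspace} and~\ref{lem:mean}, some non-trivial linear combination of the $B_{\mathbf f}$ vanishes at $\xi$ for infinitely many $n$. But the numbers $\lambda_{\mathbf f}(c)$ are distinct, because $c\notin E$. By \eqref{eq:exactsize}, for large $n$ one term of this combination exceeds the sum of all the others in absolute value. This is a contradiction.
\end{proof}

\section{Remaining open questions}
Let $c_*$ be the infimum of the exponents $c$ for which the conclusion of Theorem~\ref{thm:main} holds. Sylvester's sequence and Theorem~\ref{thm:main} show that
\[ 2\le c_*\le\frac83. \]
We have not determined $c_*$. We expect that $c_*=2$, but even with $K\to\infty$ the choice of degrees in the previous section works only down to an exponent slightly below $2.3$.

A more modest goal is to remove the set $E$ and the regularity assumption from Theorem~\ref{thm:regular}. This calls for an understanding of the exceptional subvarieties that arise when several terms are kept apart, of the kind that Proposition~\ref{prop:key} provides for one term.

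It would also be interesting to describe all products in Part~\eqref{it:prod} of Theorem~\ref{thm:gen} that have algebraic values, and to decide whether $\sqrt[3]{19}$ can be replaced by $8/3$ in Part~\eqref{it:unit}.

\begin{thebibliography}{99}

\bibitem{BKKKZ} K.~Barreto, J.~Kang, S.~Kim, V.~Kova\v{c}, and S.~Zhang, \emph{Irrationality of rapidly converging series: a problem of Erd\H{o}s and Graham}, arXiv:2601.21442.

\bibitem{CZa} P.~Corvaja and U.~Zannier, \emph{Some new applications of the Subspace Theorem}, Compositio Math. \textbf{131} (2002), 319--340.

\bibitem{CZb} P.~Corvaja and U.~Zannier, \emph{A subspace theorem approach to integral points on curves}, C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 267--271.

\bibitem{E75} P.~Erd\H{o}s, \emph{Some problems and results on the irrationality of the sum of infinite series}, J. Math. Sci. \textbf{10} (1975), 1--7.

\bibitem{Es} E.~B.~Escott, \emph{Rapid method for extracting a square root}, Amer. Math. Monthly \textbf{44} (1937), 644--646.

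\bibitem{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{GKH} M.~Gravgaard, S.~Kristensen, and J.~Han\v{c}l, \emph{Lower bounds for the Hausdorff dimension of expressible sets}, arXiv:2605.26839.

\bibitem{H96} J.~Han\v{c}l, \emph{Transcendental sequences}, Math. Slovaca \textbf{46} (1996), 177--179.

\bibitem{H01} J.~Han\v{c}l, \emph{Two criteria for transcendental sequences}, Matematiche (Catania) \textbf{56} (2001), 129--140.

\bibitem{HR} J.~Han\v{c}l and P.~Rucki, \emph{The transcendence of certain infinite series}, Rocky Mountain J. Math. \textbf{35} (2005), 531--537.

\bibitem{KM} V.~Kumar and B.~Mance, \emph{On the transcendence of certain real numbers}, arXiv:1807.09646.

\bibitem{L24} M.~L.~Laursen, \emph{Transcendence of certain sequences of algebraic numbers}, Res. Number Theory \textbf{10} (2024).

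\bibitem{L25} M.~L.~Laursen, \emph{Transcendence criteria for infinite products of algebraic numbers}, arXiv:2503.01575.

\bibitem{Ng} K.~D.~Nguyen, \emph{Transcendental series of reciprocals of Fibonacci and Lucas numbers}, arXiv:2009.02446.

\bibitem{Ny} M.~A.~Nyblom, \emph{A theorem on transcendence of infinite series}, Rocky Mountain J. Math. \textbf{30} (2000), 1111--1120.

\bibitem{Ro} K.~F.~Roth, \emph{Rational approximations to algebraic numbers}, Mathematika \textbf{2} (1955), 1--20.

\bibitem{RV} M.~Ru and P.~Vojta, \emph{A birational Nevanlinna constant and its consequences}, Amer. J. Math. \textbf{142} (2020), 957--991.

\bibitem{Sc} W.~M.~Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. \textbf{785}, Springer, 1980.

\end{thebibliography}

\end{document}
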